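\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\TV}{\operatorname{TV}}
\newcommand{\ba}{\boldsymbol{\alpha}}
\newcommand{\av}[1]{\langle #1\rangle}

\title[Reacting Euler flow with a strong contact discontinuity]
{A short proof of global existence for steady supersonic reacting Euler flow
with a strong contact discontinuity over a Lipschitz wall}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Xiang, Zhang and Zhao on global entropy
solutions of the two-dimensional steady supersonic reacting Euler equations with
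a strong contact discontinuity over a Lipschitz wall. In the mass coordinate,
the wall and all contact discontinuities stay on fixed grid lines, a step of
Glimm's scheme factors into changes of one cell, and the reaction is a summable
perturbation in $BV$. The same functional bounds the variation in the flow
direction between the wall and the contact. From this bound we deduce, by
linearization, the quadratic error estimate for the quasi-one-dimensional
approximation, with a necessary correction to its smallness parameter.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the steady supersonic flow of an exothermically
reacting gas in the plane, described by the system
\begin{equation}\label{euler}
\begin{cases}
(\rho u)_x+(\rho v)_y=0,\\
(\rho u^2+p)_x+(\rho uv)_y=0,\\
(\rho uv)_x+(\rho v^2+p)_y=0,\\
((\rho E+p)u)_x+((\rho E+p)v)_y=0,\\
(\rho uZ)_x+(\rho vZ)_y=-\rho\phi(T)Z.
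\end{cases}
\end{equation}
The state $U=(u,v,p,\rho,Z)$ lists the velocity, the pressure, the density and
the fraction of unburned gas. The reaction rate at temperature $T$ is $\phi(T)$,
and $E=e+\frac12(u^2+v^2)+q_0Z$ with a constant $q_0>0$. The gas is ideal and
polytropic:
\[
p=R\rho T,\quad e=c_vT,\quad \gamma=1+R/c_v>1,\quad
S=c_v\log(p\rho^{-\gamma}),\quad c=\sqrt{\gamma p/\rho}.
\]
Our hypotheses on the wall, the inflow and the reaction are these.
\begin{enumerate}[(H1)]
\item The flow occupies $\Omega=\{x>0,\ y<g(x)\}$, where $g$ is Lipschitz,
$g(0)=g'(0+)=0$ and $g'\in BV(\mathbb R_+)$.
\item For a given $y^{(0)}<0$, the inflow $U_0(y)$ equals $U_1(y)$ for
$y<y^{(0)}$ and $U_2(y)$ for $y^{(0)}<y<0$. Here $u_i>c_i>0$, $0\le Z_i\le1$
and $Z_1(-\infty)=0$.
\item The function $\phi$ is Lipschitz and positive near the temperatures of the
two background states \eqref{back} below.
\end{enumerate}

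\begin{remark}
In \cite{XZZ}, a lower bound on the inflow temperature serves to keep $\phi$
away from zero, and (H3) is all that we need of this. It holds for every
Arrhenius rate.
\end{remark}

We prescribe
\begin{equation}\label{ib}
U(0,y)=U_0(y)\quad(y<0),\qquad v=g'(x)u\quad\text{on } y=g(x).
\end{equation}

\begin{definition}
A function $U\in L^\infty(\Omega)\cap BV_{\rm loc}(\Omega)$ is a \emph{global
entropy solution} if it solves \eqref{euler} in distributions, has the traces
\eqref{ib}, and satisfies
\[
\iint_\Omega\Big(\rho uS\zeta_x+\rho vS\zeta_y
+\frac{q_0\rho\phi(T)Z}{T}\,\zeta\Big)\,dx\,dy
+\int_{-\infty}^0(\rho uS)(U_0)\,\zeta(0,y)\,dy\le0
\]
for all nonnegative $\zeta\in C^1_c(\mathbb R^2)$.
\end{definition}

For $g=0$, there is a background solution in which the line $y=y^{(0)}$
separates two constant states
\begin{equation}\label{back}
U_i^{(0)}=(u_i^{(0)},0,p^{(0)},\rho_i^{(0)},0),\qquad u_i^{(0)}>c_i^{(0)},
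\qquad i=1,2,
\end{equation}
with $U_1^{(0)}$ below. Their difference may be arbitrarily large. We measure the
perturbation by
\[
\delta=\TV g'+\sum_{i=1,2}\big(\sup|U_i-U_i^{(0)}|+\TV U_i\big).
\]
The main theorem of Xiang, Zhang and Zhao \cite{XZZ} says that this
configuration persists for all $x$.

\begin{theorem}\label{thm1}
Assume {\rm(H1)--(H3)}. There are $\delta_0,C>0$ such that, if
$\delta\le\delta_0$, then \eqref{euler}, \eqref{ib} has a global entropy
solution $U$, and there is a Lipschitz function $\chi$ with $\chi(0)=y^{(0)}$,
with the following properties.
\begin{enumerate}[\rm(i)]
\item For every $x\ge0$,
\[
\TV\{U(x,\cdot):(-\infty,\chi(x))\}+\TV\{U(x,\cdot):(\chi(x),g(x))\}\le C\delta.
\]
\item The curve $y=\chi(x)$ is a contact discontinuity: for almost every $x$, the
two traces of $U$ on it have equal pressures and satisfy $v/u=\chi'(x)$. For
every $x\ge0$ we have $C^{-1}\le g(x)-\chi(x)\le C$ and
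\[
\sup_{y<\chi(x)}|U(x,y)-U_1^{(0)}|
+\sup_{\chi(x)<y<g(x)}|U(x,y)-U_2^{(0)}|\le C\delta .
\]
\end{enumerate}
\end{theorem}

Adding the strong jump to (i) bounds the variation on the whole half-line by
$|U_2^{(0)}-U_1^{(0)}|+C\delta$. With a larger $C$, this is the bound
$C\delta_0$ stated in \cite{XZZ}.

The second theorem concerns the layer between the contact and the wall. Let
$A=g-\chi$ be its width, and let $\bar U(x)$ be the mean of $(\rho,u,p,Z)$ over
$\chi(x)<y<g(x)$. We compare $\bar U$ with the solution $U_A$ of the
quasi-one-dimensional model
\begin{equation}\label{q1d}
\begin{cases}
(\rho uA)'=0,\\
((\rho u^2+p)A)'=A'p,\\
\big((e+\frac12u^2+\frac p\rho)\rho uA\big)'=q_0A\rho\phi(T)Z,\\
(\rho uZA)'=-A\rho\phi(T)Z,
\end{cases}
\qquad U_A(0)=\bar U(0).
\end{equation}

\begin{theorem}\label{thm2}
If $\delta_0$ is small enough, then for the solution constructed in
Theorem~\ref{thm1}, problem \eqref{q1d} has a unique Lipschitz solution on
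$[0,\infty)$, and $\sup_{x\ge0}|\bar U(x)-U_A(x)|\le C\delta_*^2$, where
\[
\delta_*=\TV g'+\TV U_1+\TV U_2+\sup|U_2-U_2^{(0)}|
+|p_1(-\infty)-p^{(0)}|+|v_1(-\infty)|.
\]
\end{theorem}

The last two terms of $\delta_*$ are absent from Theorem~1.2 in the arXiv
version of \cite{XZZ}. The estimate is false if either is omitted; see
Remark~\ref{counter}.

The proof in \cite{XZZ} runs Glimm's scheme in the physical plane. The strong
contact moves through the mesh and must be tracked. The functional is checked on
mesh curves for each type of diamond, and the effect of the reaction is
estimated for each type of Riemann problem. The second theorem requires a further
analysis of the sampling errors, as well as generalized characteristics in the
manner of \cite{GL}. We replace these arguments by three observations.

First, in the mass coordinate and on a non-staggered grid, contact
discontinuities never move. Each sampling step is then a finite sequence of
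\emph{moves}, in which one cell changes and one wave passes to the next node. The
functional has to be checked for one move only. Second, the unburned fraction is
unaffected by sampling, so its $BV$ norm decays geometrically. Since the
functional is Lipschitz for this norm, one inequality accounts for both the
reaction and the turning of the wall. Third, we let the weight of a wave drop a
little with each cell of the layer that it crosses. This bounds the variation of
the solution in $x$, and Theorem~\ref{thm2} then follows from the averaged
conservation laws. Beyond elementary analysis, we use only the classical shock
and rarefaction curves, Helly's theorem, and the invariance of $BV$ under
bi-Lipschitz changes of variables.

The ingredients have a long history. The scheme, the quadratic potential and the
probabilistic consistency argument are Glimm's \cite{Glimm}. For non-staggered
sampling see Colella \cite{Colella}, and for sound waves crossing stationary
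entropy jumps see Temple and Young \cite{TY}. Treating one interaction at a time
is the practice in front tracking \cite{Bressan}. The nonreacting case of
Theorem~\ref{thm1} is due to Chen, Zhang and Zhu \cite{CZZ}; see also
\cite{CK,CST}. As in \cite{CZZ,XZZ}, stability rests on the fact that the
contact reflects waves with a coefficient of modulus less than one. Weights
depending on position were used in a Glimm functional by Coron, Ervedoza,
Ghoshal, Glass and Perrollaz \cite{CEGGP} to obtain decay from dissipative
boundary conditions, and our third observation adapts their idea.

For reacting flow, the combination of operator splitting \cite{DH} with the
decay of the reactant comes from Chen and Wagner \cite{CW}, and was applied to
steady flow in \cite{CKZ,CXZ,XZZ}. The equivalence of the Eulerian and
Lagrangian weak formulations is due to Wagner \cite{Wagner}. The mass coordinate
has been used to straighten a contact discontinuity by Chen, Kukreja and Yuan
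\cite{CKY}, for $BV$ flow next to a static gas, and in \cite{HKWX,GHKWX}, for
piecewise smooth flow in finite nozzles. The last paper also treats combustion
and the quasi-one-dimensional error in that setting.

Section~\ref{sec2} contains the local estimates. Theorem~\ref{thm1} is proved in
Section~\ref{sec3}, and Theorem~\ref{thm2} in Section~\ref{sec4}.

\section{Local estimates in the mass coordinate}\label{sec2}

All states lie in small neighborhoods of the states \eqref{back}. Positive
constants depend only on these states, $y^{(0)}$, the gas and $\phi$. They can be
kept fixed when the background states vary slightly. From now on we use the state
coordinates $U=(w,p,\xi)$, where $w=v/u$ and $\xi=(u,\rho,Z)$, and we put
\[
\tau=\frac1{\rho u},\qquad
B=\frac{u^2+v^2}2+\frac{\gamma p}{(\gamma-1)\rho},\qquad k=\frac{\phi(T)}u .
\]

\subsection{The mass coordinate and the elementary wave curves}
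Suppose that $y=Y(x,m)$ is Lipschitz, with $Y_x=w$ and $Y_m=\tau$. Then
$(x,m)\mapsto(x,Y)$ is bi-Lipschitz, with Jacobian $\tau$. For a test function
$\zeta$ and $\tilde\zeta(x,m)=\zeta(x,Y(x,m))$, we have
$\tilde\zeta_x=\zeta_x+w\zeta_y$ and $\tilde\zeta_m=\tau\zeta_y$. Hence, for
bounded $f_1,f_2,f_3$,
\begin{equation}\label{change}
\iint(f_1\zeta_x+f_2\zeta_y+f_3\zeta)\,dx\,dy
=\iint\big(\tau f_1\tilde\zeta_x+(f_2-wf_1)\tilde\zeta_m
+\tau f_3\tilde\zeta\big)\,dx\,dm .
\end{equation}
Under \eqref{change}, conservation of mass becomes an identity, and its place is
taken by $Y_{mx}=Y_{xm}$. The system and the entropy inequality become
\begin{equation}\label{lag}
W(U)_x+H(U)_m=kZ\,(0,0,0,q_0,-1),\qquad S_x\ge q_0kZ/T,
\end{equation}
where
\[
W=(\tau,\ v,\ u+p\tau,\ B,\ Z),\qquad H=(-w,\ p,\ -pw,\ 0,\ 0).
\]
We shall solve \eqref{lag} in $\Pi=\{x>0,\ m<0\}$, with $w=g'(x)$ on $m=0$. The
data $U_0$ are regarded as a function of $m=-\int_y^0(\rho u)(U_0)\,dy'$, so the
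strong jump lies at a point $m=-m_*$, with $C^{-1}\le m_*\le C$. The \emph{layer}
is the interval $(-m_*,0)$. Let $U^{(0)}(m)$ equal $U_2^{(0)}$ in the layer and
$U_1^{(0)}$ to its left, and write $V=U-U^{(0)}$.

The matrix $\nabla W$ is invertible at the background states. Indeed, $dW=0$
gives $dv=dZ=0$, $d\rho=-\rho\,du/u$ and $dp=-\rho u\,du$. Then
$0=dB=(c^2-u^2)\,du/((\gamma-1)u)$, so $du=0$.

We recall the classical description of weak oblique shocks and Prandtl--Meyer
fans \cite{CF,Lax}, with the pressure jump as parameter. There are two maps
$\Psi_\pm(t;U)$, jointly $C^2$ for small $t$ and $U$ near $U_i^{(0)}$, with the
following properties.
\begin{enumerate}[(W1)]
\item $\Psi_\pm(0;U)=U$. The state $\Psi_\pm(t;U)$ has pressure $p+t$ and the
same $Z$ as $U$. It is the state behind a shock ($t>0$) or a centered
rarefaction ($t<0$) that has $U$ ahead of it. This \emph{$\pm$ wave} is a
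self-similar solution of $W_x+H_m=0$, $S_x\ge0$, and its speeds satisfy
$0<\pm dm/dx<\Lambda$ for a constant $\Lambda$.
\item The states inside a rarefaction of strength $t$ are $\Psi_\pm(t';U)$,
$t\le t'\le0$. For $t,t'\le0$ we have
$\Psi_\pm(t;\Psi_\pm(t';U))=\Psi_\pm(t+t';U)$.
\item The $(w,p)$-components of $\partial_t\Psi_\pm(0;U_i^{(0)})$ are
$(\pm\kappa_i,1)$, where $\kappa_i>0$ is the value of
$\sqrt{u^2-c^2}/(\rho u^2c)$ at $U_i^{(0)}$.
\end{enumerate}
Thus $U$ is the right state of a $+$ wave and the left state of a $-$ wave. These
facts are usually stated in the $(x,y)$-plane. They carry over by
\eqref{change}, since the stream function $m$ of a self-similar flow is
homogeneous of degree one: the ray $y=\lambda x$ becomes $m=\rho(\lambda u-v)x$.
Finally, $H$ depends only on $(w,p)$, so any two states with the same $(w,p)$
form a stationary contact discontinuity.

\subsection{Local interaction estimates}
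Consider a Riemann problem for $W_x+H_m=0$ with left state $U_l=U_l^{(0)}+V_l$
and right state $U_r=U_r^{(0)}+V_r$. We call it \emph{ordinary} if the
background states $U_l^{(0)},U_r^{(0)}$ are both $U_1^{(0)}$ or both
$U_2^{(0)}$. The \emph{interface} problem has $U_l^{(0)}=U_1^{(0)}$ and
$U_r^{(0)}=U_2^{(0)}$. In either case we look for $\sigma^\pm$ such that
\begin{equation}\label{rp}
\Psi_-(\sigma^-;U_l)\ \text{ and }\ \Psi_+(\sigma^+;U_r)\ \text{ have the same }(w,p).
\end{equation}
The solution is then a $-$ wave, a stationary contact and a $+$ wave. Let
$\sigma^0\in\mathbb R^3$ be the jump of $\xi$ across this contact, \emph{minus
the background jump} $\xi_r^{(0)}-\xi_l^{(0)}$. In the \emph{wall} problem,
$U_l$ is near $U_2^{(0)}$ and a small slope $\omega$ is given. We require
$\Psi_-(\sigma^-;U_l)$ to have $w=\omega$, and we set $\sigma^0=0$,
$\sigma^+=0$. In all cases, write $\sigma=(\sigma^-,\sigma^0,\sigma^+)$ and
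$|\sigma|=|\sigma^-|+|\sigma^0|+|\sigma^+|$.

\begin{lemma}\label{lemR}
For small $V_l,V_r,\omega$, each of these problems has a unique small solution
$\sigma$, which is a $C^2$ function of the data. Moreover,
\begin{equation}\label{factor}
\sigma=M(V_l,V_r)(V_r-V_l),\qquad\text{or, at the wall,}\qquad
\sigma^-=M(V_l,\omega)(w_l-\omega),
\end{equation}
where $M$ is $C^1$ and invertible.
\end{lemma}

\begin{proof}
By (W3), the linearization of \eqref{rp} at the background is
$w_l-\kappa_l\sigma^-=w_r+\kappa_r\sigma^+$, $p_l+\sigma^-=p_r+\sigma^+$. With
$[\,\cdot\,]$ denoting right minus left, its solution is
\begin{equation}\label{lin}
\sigma^-=\frac{\kappa_r[p]-[w]}{\kappa_l+\kappa_r},\qquad
\sigma^+=-\frac{\kappa_l[p]+[w]}{\kappa_l+\kappa_r}.
\end{equation}
So the implicit function theorem applies. Since $\sigma=0$ when $V_l=V_r$, we
get \eqref{factor}. The matrix $M(0,0)$ is invertible because \eqref{lin} is an
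invertible function of $([w],[p])$, while the linearization of $\sigma^0$ is
$[\xi-\xi^{(0)}]$ plus a linear function of $\sigma^\pm$. At the wall the
linearized equation is $w_l-\kappa_2\sigma^-=\omega$, and the same reasoning
applies.
\end{proof}

The amount of approaching waves between $\sigma$ on the left and $\nu$ on the
right is
\[
P(\sigma,\nu)=|\sigma^+|(|\nu^-|+|\nu^0|)+|\sigma^0||\nu^-|
+d(\sigma^-,\nu^-)+d(\sigma^+,\nu^+),
\]
where $d(t,t')=0$ if $t,t'\le0$, and $d(t,t')=|tt'|$ otherwise. As a function of
one argument, $d$ is a nonnegative multiple of the absolute value or of the
positive part. Hence $P$ is subadditive in each argument, with equality when a
$\pm$ component is split into two parts of the same sign. Also
$0\le P(\sigma,\nu)\le|\sigma||\nu|$, so $P$ is Lipschitz in $\sigma$ with
constant $|\nu|$, and in $\nu$ with constant $|\sigma|$.

We say that a $+$ wave $\alpha$ \emph{arrives} at a Riemann problem if $U_l$ is
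replaced by $\Psi_+(\alpha;U_l)$. In that case put $\ba=(0,0,\alpha)$ and
$\Delta=P(\ba,\sigma)$. A $-$ wave $\alpha$ arrives if $U_r$ is replaced by
$\Psi_-(\alpha;U_r)$, and then $\ba=(\alpha,0,0)$ and $\Delta=P(\sigma,\ba)$.
Let $\sigma'$ denote the strengths after the arrival.

\begin{lemma}\label{lemI}
Let $|V_l|,|V_r|,|\omega|,|\alpha|\le\epsilon$, with $\epsilon$ small.
\begin{enumerate}[\rm(a)]
\item For an ordinary problem, $|\sigma'-\sigma-\ba|\le C\Delta$.
\item In the other three cases, $\sigma'-\sigma=\alpha\mathbf n+O(\epsilon|\alpha|)$,
where the constant vector $\mathbf n$ depends only on the case. At the wall,
$\mathbf n=(1,0,0)$. For a $-$ wave arriving at the interface, the reflected
component is
\[
\mathbf n^+=r_0:=\frac{\kappa_2-\kappa_1}{\kappa_2+\kappa_1}\in(-1,1).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) This is the usual Taylor argument. By symmetry we consider a $+$ wave. By
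Lemma~\ref{lemR}, we may use $(\sigma,V_r)$ as $C^2$ coordinates in place of
$(V_l,V_r)$. Then $\mathcal E=\sigma'-\sigma-\ba$ is a $C^2$ function of
$(\alpha,\sigma,V_r)$ that vanishes for $\alpha=0$. Integrating
$\partial_\alpha\mathcal E$ gives
\[
|\mathcal E(\alpha,\sigma,V_r)-\mathcal E(\alpha,\nu,V_r)|
\le C|\alpha|\,|\sigma-\nu| .
\]
If $\alpha>0$ or $\sigma^+>0$, take $\nu=0$. Otherwise take
$\nu=(0,0,\sigma^+)$. In both cases $|\alpha||\sigma-\nu|=\Delta$. Moreover
$\mathcal E(\alpha,\nu,V_r)=0$, trivially in the first case and by (W2) in the
second.

(b) We have $\sigma'-\sigma=\int_0^\alpha\partial_\alpha\sigma'$, and the
integrand is within $O(\epsilon)$ of its value $\mathbf n$ at the background. By
(W3), an arriving $+$ wave changes $w_l$ at the rate $\kappa_2$, which gives the
value at the wall. An arriving $-$ wave changes $([w],[p])$ at the rate
$(-\kappa_2,1)$, and \eqref{lin} gives $r_0$.
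\end{proof}

\subsection{The reacting step}
Put $G(U)=k\,(\nabla W)^{-1}(0,0,0,q_0,-1)$. This vector field is Lipschitz, and
its $Z$-component is $-k$. Along it $dv=0$ and $dp=-\rho u\,du$, so $T\,dS=dB$.
Therefore
\begin{equation}\label{G}
\nabla W\cdot G=k\,(0,0,0,q_0,-1),\qquad \nabla S\cdot G=q_0k/T .
\end{equation}
For functions of $m<0$ we use the norm
\[
\|f\|=\sup|f|+\TV\{f:(-\infty,-m_*)\}+\TV\{f:(-m_*,0)\},
\]
which satisfies $\|f_1f_2\|\le\|f_1\|\|f_2\|$.

\begin{lemma}\label{lemZ}
Let $2\mu=\min_ik(U_i^{(0)})>0$. If $\|V\|$ and $h>0$ are small and $Z\ge0$, then
$\tilde U=U+hZG(U)$ satisfies
\[
\|\tilde U-U\|\le Ch\|Z\|,\qquad \|\tilde Z\|\le(1-\mu h)\|Z\|,\qquad
0\le\tilde Z\le Z .
\]
\end{lemma}

\begin{proof}
The first bound holds because $\|G(U)\|\le C$. Next,
\[
\tilde Z=(1-hk(U))Z=\big(1-hk(U^{(0)})\big)Z-h\big(k(U)-k(U^{(0)})\big)Z .
\]
The first equality gives $0\le\tilde Z\le Z$. Since $k(U^{(0)})$ is constant on
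each side of $-m_*$, the second gives
$\|\tilde Z\|\le(1-2\mu h+Ch\|V\|)\|Z\|$.
\end{proof}

\section{Global entropy solutions}\label{sec3}

\subsection{The fractional-step scheme}
Let $N$ be a large integer, $s=m_*/N$ and $h=s/(2\Lambda)$. For $j\le0$, node $j$
is the point $m=js$, and cell $j$ is the interval $((j-1)s,js)$. A
\emph{profile} is a function of $m$ that is constant on each cell and constant
near $-\infty$. Together with a slope $\omega$, it defines the wall problem at
node $0$, the interface problem at node $-N$, and an ordinary problem at every
other node. We denote their strengths by $\sigma_j$. Only finitely many are
nonzero.

Let $U^0$ take the midpoint values of $U_0$ on the cells $j>-N^2$, and the value
$U_0(-\infty)$ on the others. Let $\omega_n=g'(nh+)$, and fix numbers
$\theta_n\in(0,1)$, $n\ge0$. Given $U^n$, proceed as follows.
\begin{enumerate}[1.]
\item On $nh\le x<(n+1)h$, let $U^h$ be the union of the Riemann solutions of
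$(U^n,\omega_n)$. They do not meet, because $\Lambda h=s/2$.
\item On cell $j$, let $\hat U^n=U^h((n+1)h-,(j-1+\theta_n)s)$, taking the right
limit at a shock.
\item Let $U^{n+1}=\hat U^n+h\hat Z^nG(\hat U^n)$.
\end{enumerate}

Step 2 can be broken up. Choose a node $i$, a sign $\pm$, and a number $\alpha$
with
\begin{equation}\label{part}
\alpha=\sigma_i^\pm\qquad\text{or}\qquad\sigma_i^\pm\le\alpha\le0 .
\end{equation}
A \emph{move} replaces the state $U$ in the cell on the $\pm$ side of node $i$ by
$\Psi_\pm(\alpha;U)$. By (W2), the two middle states at node $i$ do not change,
so $\sigma_i$ becomes $\sigma_i-\ba$. The wave $\alpha$ arrives at node
$j=i\pm1$, and no other node is affected.

If $\theta_n\le\frac12$, the sample in each cell is a state of the $+$ wave from
its left node. So it is $\Psi_+(\alpha;U)$, with $\alpha=0$ or $\alpha$ as in
\eqref{part}. Update the cells from right to left. Then each $+$ wave is still
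unaltered when its turn comes, so each nontrivial update is a move. If
$\theta_n>\frac12$, use the $-$ waves and update from left to right. Hence
\begin{equation}\label{moves}
\text{$\hat U^n$ is obtained from $U^n$ by finitely many moves, and }\hat Z^n=Z^n .
\end{equation}

\subsection{The Glimm-type functional}
Let $K_0\ge1$ bound $|\mathbf n|$ in the three cases of Lemma~\ref{lemI}(b).
Since $|r_0|<1$, we can fix $K_1$ with
\[
K_0+|r_0|(K_1+3)\le K_1-1 .
\]
Put $K_2=K_0(K_1+3)+1$, and define the weights
\[
a_j^-=\begin{cases}1,&j\le-N,\\ K_1+1+j/N,&-N<j\le0,\end{cases}\qquad
a_j^+=\begin{cases}K_2,&j<-N,\\ K_1+2-j/N,&-N\le j\le0.\end{cases}
\]
With a constant $K$ to be fixed in Proposition~\ref{propM}, let $F=L+KQ$, where
\[
L=|V(-\infty)|+\sum_j\big(a_j^-|\sigma_j^-|+|\sigma_j^0|+a_j^+|\sigma_j^+|\big),
\qquad Q=\sum_{i<j}P(\sigma_i,\sigma_j).
\]

\begin{lemma}\label{lemF}
There is $\epsilon_0>0$ such that, on the set $\|V\|+|\omega|\le\epsilon_0$ and
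uniformly in $N$,
\begin{gather}
C^{-1}F(U,\omega)\le\|V\|+|\omega|\le CF(U,\omega),\label{equiv}\\
|F(U,\omega)-F(U',\omega')|\le C\big(\|U-U'\|+|\omega-\omega'|\big).\label{lip}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{factor}, $\sum|\sigma_j|$ is comparable to
$\TV\{V:(-\infty,0)\}+|w(0-)-\omega|$. Hence $L$ is comparable to
$\|V\|+|\omega|$. Also $0\le Q\le L^2$, which proves \eqref{equiv}. Since $M$ is
Lipschitz, \eqref{factor} gives
$\sum|\sigma_j-\sigma_j'|\le C(\|U-U'\|+|\omega-\omega'|)$. The Lipschitz
property of $P$ gives
\begin{equation}\label{lipQ}
|Q-Q'|\le\sum_j\big(|\sigma_j|+|\sigma_j'|\big)\cdot\sum_j|\sigma_j-\sigma_j'| .
\end{equation}
These two bounds imply \eqref{lip}.
\end{proof}

\subsection{Global estimates}
The next proposition contains all of the interaction analysis.

\begin{proposition}\label{propM}
There are $K,\epsilon,c_0>0$, independent of $N$, such that if
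$\|V\|+|\omega|\le\epsilon$, then every move $U\mapsto U'$ satisfies
\[
F(U',\omega)\le F(U,\omega)-c_0\int_{-m_*}^0|U'-U|\,dm .
\]
\end{proposition}

\begin{proof}
Let the wave $\alpha$ pass from node $i$ to node $j$. Put $\iota=1$ if the cell
between them is in the layer, and $\iota=0$ otherwise. The integral is at most
$C\iota|\alpha|/N$, so it suffices to prove $F'-F\le-\iota|\alpha|/(2N)$. Note
that $|\alpha|\le\sum|\sigma_l|\le C\epsilon$, and that the departure from node
$i$ lowers $L$ by exactly $a_i^\pm|\alpha|$. The constants in this proof do not
depend on $K$ or $\epsilon$.

\emph{Case 1: node $j$ is ordinary.} The weights satisfy
$a_j^\pm=a_i^\pm-\iota/N$, so Lemma~\ref{lemI}(a) gives
\[
L'-L\le-\iota|\alpha|/N+C_1\Delta .
\]
To estimate $Q$, take a $+$ wave; the other sign is symmetric. First replace
$(\sigma_i,\sigma_j)$ by $(\sigma_i-\ba,\sigma_j+\ba)$. By subadditivity, with
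equality for the splitting of $\sigma_i$, the total contribution of the pairs
that involve a third node does not increase. By \eqref{part} we have
$P(\sigma_i-\ba,\ba)=0$, so the remaining pair satisfies
\[
P(\sigma_i-\ba,\sigma_j+\ba)\le P(\sigma_i-\ba,\sigma_j)
=P(\sigma_i,\sigma_j)-\Delta .
\]
Now replace $\sigma_j+\ba$ by $\sigma_j'$. By Lemma~\ref{lemI}(a) and
\eqref{lipQ}, this costs at most $C\epsilon\Delta$. Thus $Q'-Q\le-\Delta/2$ for
small $\epsilon$. We fix $K=2C_1$, and obtain $F'-F\le-\iota|\alpha|/N$.

\emph{Case 2: node $j$ is the wall or the interface.} Let
$a_{\rm out}=a_j^-|\mathbf n^-|+|\mathbf n^0|+a_j^+|\mathbf n^+|$. By
Lemma~\ref{lemI}(b) and the definition of the weights, we have the following
bounds.
\[
\begin{array}{l|c|c}
\text{arrival}&\text{lower bound for }a_i^\pm&\text{upper bound for }a_{\rm out}\\ \hline
+\text{ wave at the wall}&K_1+2&K_1+1\\
-\text{ wave at the interface}&K_1&K_0+|r_0|(K_1+3)\\
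+\text{ wave at the interface}&K_2&K_0(K_1+3)
\end{array}
\]
In each row $a_{\rm out}\le a_i^\pm-1$, so $L'-L\le-|\alpha|+C\epsilon|\alpha|$.
By \eqref{lipQ}, $Q'-Q\le C\epsilon|\alpha|$. Since $K$ is already fixed, we get
$F'-F\le-|\alpha|/2$ for small $\epsilon$.
\end{proof}

\begin{proposition}\label{propG}
If $\delta$ is small and $N$ is large, then for every choice of $(\theta_n)$ the
scheme is defined for all $n$, with $0\le Z^n\le1$ and
\begin{equation}\label{bounds}
\sup_n\|U^n-U^{(0)}\|\le C\delta,\qquad
\sum_{n\ge0}\int_{-m_*}^0|U^{n+1}-U^n|\,dm\le C\delta .
\end{equation}
\end{proposition}

\begin{proof}
Let $F_n=F(U^n,\omega_n)$. We have $F_0+\|Z^0\|\le C\delta$,
$|\omega_n|\le\delta$ and $\sum|\omega_{n+1}-\omega_n|\le\delta$. A move or a
reacting step multiplies $\|V\|$ by at most a constant, up to an error
$C|\omega|$. So we can decrease $\epsilon$ until Lemma~\ref{lemZ} applies on the
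set $\|V\|+|\omega|\le\epsilon$ and neither operation can lead from this set out
of the set in Lemma~\ref{lemF}. By \eqref{equiv}, there is $\epsilon_1>0$ such
that $F\le\epsilon_1$ implies $\|V\|+|\omega|\le\epsilon$ there.

Suppose that $F_0,\dots,F_n\le\epsilon_1$. Proposition~\ref{propM} then applies
to each of the moves in \eqref{moves} in turn. Together with \eqref{lip} and
Lemma~\ref{lemZ}, it gives $\|Z^n\|\le C\delta(1-\mu h)^n$ and
\[
F_{n+1}+c_0\int_{-m_*}^0|\hat U^n-U^n|\,dm
\le F_n+C\delta h(1-\mu h)^n+C|\omega_{n+1}-\omega_n| .
\]
Since $\sum_nh(1-\mu h)^n=1/\mu$, summation yields $F_{n+1}\le C\delta$, with
$C$ independent of $n$. For small $\delta$ this is at most $\epsilon_1$, which
closes the induction. The same summation bounds
$\sum_n\int_{-m_*}^0|\hat U^n-U^n|\,dm$ by $C\delta$. Finally,
$\sum_n\|U^{n+1}-\hat U^n\|\le C\delta$ by Lemma~\ref{lemZ}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
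The waves at node $j$ have size $O(|\sigma_j|)$ and stay within distance $s/2$ of
it. So \eqref{bounds} gives, for $nh\le x<(n+1)h$,
\begin{equation}\label{strip}
\begin{gathered}
\|U^h(x,\cdot)-U^{(0)}\|\le C\delta,\qquad \sup|U^{n+1}-\hat U^n|\le Ch,\\
\int_{-\infty}^0\big(|U^h(x,m)-U^n|+|\hat U^n-U^n|\big)\,dm\le Ch .
\end{gathered}
\end{equation}

\emph{Step 1: choice of the samples.} Let $(\eta,\psi)$ be a component of
$(W,H)$, or the pair $(S,0)$. For $\zeta\in C^1_c(\mathbb R^2)$, put
\[
e_n=\int_{-\infty}^0\big(\eta(\hat U^n)-\eta(U^h((n+1)h-,m))\big)\,
\zeta((n+1)h,m)\,dm .
\]
Then $|e_n|\le Ch\sup|\zeta|$, and only $O(1/h)$ of the $e_n$ are nonzero. Take
the $\theta_n$ independent and uniformly distributed. Replacing $\zeta$ on each
cell by its midpoint value changes $e_n$ by $O(h^2)$. After this replacement,
$e_n$ has mean zero given $\theta_0,\dots,\theta_{n-1}$, so the modified terms
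are orthogonal. Hence $\mathbb E|\sum_ne_n|^2\le C_\zeta h$. When $N$ runs
through the powers of $2$, these bounds are summable, so $\sum_ne_n\to0$ almost
surely. Fix $(\theta_n)$ for which this holds for the six functions $\eta$ and
a countable dense set of $\zeta$. By the bound on $|e_n|$, it then holds for
every $\zeta$.

\emph{Step 2: the limit.} By \eqref{strip}, the $L^1$ distance between
$U^h(x,\cdot)$ and $U^h(x',\cdot)$ on any bounded interval is $O(|x-x'|+h)$.
Helly's theorem and a diagonal argument give a subsequence with
$U^h(x,\cdot)\to U(x,\cdot)$ in $L^1_{\rm loc}$ for every $x\ge0$. The limit is
Lipschitz in $x$ with values in $L^1_{\rm loc}$, and $U(0,\cdot)=U_0$. Choose
$U(x,\cdot)$ right-continuous. Then $0\le Z\le1$, and \eqref{bounds},
\eqref{strip} give
\begin{equation}\label{limit}
\|U(x,\cdot)-U^{(0)}\|\le C\delta,\qquad
\sum_i\int_{-m_*}^0|U(x_{i+1},m)-U(x_i,m)|\,dm\le C\delta
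\end{equation}
for every $x$ and every finite increasing sequence $(x_i)$. In particular, $U$
has bounded variation on bounded subsets of $\Pi$.

Let $f=Z\,\nabla\eta\cdot G$. By \eqref{G}, this is the right-hand side that
belongs to $\eta$ in \eqref{lag}. We claim that
\begin{equation}\label{weak}
\iint_\Pi(\eta\zeta_x+\psi\zeta_m+f\zeta)\,dx\,dm
+\int_{-\infty}^0\eta(U_0)\zeta(0,m)\,dm+\int_0^\infty\beta\,\zeta(x,0)\,dx=0 .
\end{equation}
Here $\beta=g'$ for $\eta=\tau$, and $\beta=0$ otherwise. For the two momentum
components, $\zeta$ must vanish on $m=0$. For $\eta=S$, we take $\zeta\ge0$ and
replace $=$ by $\le$.

Indeed, in each strip $U^h$ is an exact entropy solution of the homogeneous
system, with $w=\omega_n$ on $m=0$. Integrate by parts and sum over the strips.
This gives \eqref{weak} for $U^h$, with $U^0$ and $\omega_n$ in place of $U_0$
and $g'$, and with $\iint f\zeta$ replaced by the contribution of the jumps
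between the strips:
\[
\sum_ne_n+\sum_n\int_{-\infty}^0\big(\eta(U^{n+1})-\eta(\hat U^n)\big)
\zeta((n+1)h,m)\,dm .
\]
The first sum tends to zero. Since
$\eta(U^{n+1})-\eta(\hat U^n)=hf(\hat U^n)+O(h^2)$, the second tends to
$\iint f(U)\zeta$ by \eqref{strip}. The other terms converge by dominated
convergence. This proves \eqref{weak}, and mollification extends it to Lipschitz
test functions.

\emph{Step 3: return to the physical plane.} Define
\[
Y(x,m)=g(x)-\int_m^0\tau(x,m')\,dm',\qquad \chi(x)=Y(x,-m_*).
\]
Then $Y_m=\tau$. For $\vartheta\in C_c^\infty(\Pi)$, apply \eqref{weak} with
$\eta=\tau$ and $\zeta=\int_{-\infty}^m\vartheta\,dm'$ on $m\le0$. By Fubini's
theorem,
\[
\iint\tau\zeta_x=\iint(g-Y)\vartheta_x
=-\int g'\,\zeta(x,0)\,dx-\iint Y\vartheta_x ,
\]
so \eqref{weak} says that $Y_x=w$. Thus $(x,m)\mapsto(x,Y)$ is a bi-Lipschitz map
of $\Pi$ onto $\Omega$, and at $x=0$ it inverts the change of variable made in
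the data. Transport $U$ by this map. The result is in $BV_{\rm loc}(\Omega)$,
since bi-Lipschitz maps preserve $BV$ \cite[Section~3.1]{AFP}, and its trace at
$x=0$ is $U_0$. By \eqref{change} and \eqref{weak}, it satisfies \eqref{euler}
and the entropy inequality. The bounds in (i) and (ii) follow from \eqref{limit}
and from $g-\chi=\int_{-m_*}^0\tau\,dm$.

For almost every $m$ we have $Y(x,m)-Y(0,m)=\int_0^xw(x',m)\,dx'$ for all $x$.
Letting $m\to0-$ and $m\to-m_*\pm$ gives $w(x,0-)=g'(x)$ and
$w(x,-m_*\pm)=\chi'(x)$ for almost every $x$. Finally, test $v_x+p_m=0$ with
functions concentrating on the line $m=-m_*$. This shows that the two traces of
$p$ agree there. So the wall condition holds, and $y=\chi(x)$ is a contact
discontinuity.
\end{proof}

\section{The error of the quasi-one-dimensional approximation}\label{sec4}

Let $U$ be the solution just constructed, and write
$\av f=m_*^{-1}\int_{-m_*}^0f\,dm$. The functions $\av\tau=A/m_*$ and $\av v$ are
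Lipschitz in $x$, and \eqref{limit} gives
\begin{equation}\label{var}
\int_0^\infty\big(|\av\tau'|+|\av v'|\big)\,dx\le C\delta .
\end{equation}
Identify $(\rho,u,p,Z)$ with the state that has these components and $v=0$. Put
\[
X(U)=(\tau,\ J,\ B+q_0Z,\ Z),\qquad J=u+(p-p^{(0)})\tau .
\]
Since $\nabla W$ is invertible, $X$ is a smooth coordinate system on $\{v=0\}$
near $U_2^{(0)}$. Let $k_0=k(U_2^{(0)})$ and
$(X_1,X_2,X_3,X_4)=X(\bar U(0))$. We shall compare both $U_A$ and $\bar U$ with
\[
X^*(x)=\big(X_1A(x)/A(0),\ X_2,\ X_3,\ X_4e^{-k_0x}\big).
\]

\subsection{The quasi-one-dimensional model}

\begin{lemma}\label{lemA}
Problem \eqref{q1d} has a unique Lipschitz solution on $[0,\infty)$. It satisfies
$|U_A-U_2^{(0)}|\le C\delta$ and $|X(U_A)-X^*|\le C\delta^2$.
\end{lemma}

\begin{proof}
Since $\rho uA$ is constant, \eqref{q1d} is equivalent to
\[
\tau=X_1A/A(0),\qquad J'=(p-p^{(0)})\tau',\qquad (B+q_0Z)'=0,\qquad Z'=-kZ .
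\]
The right-hand sides are bounded, measurable in $x$ and Lipschitz in $X$, so
there is a unique local solution. As long as it stays in a fixed neighborhood of
$U_2^{(0)}$, we have $0\le Z\le Z(0)\le C\delta$, and the variations of $\tau$
and $J$ are at most $C\delta$ by \eqref{var}. So the solution is global and stays
within $C\delta$ of $U_2^{(0)}$. Consequently
$|J-X_2|\le C\delta\int|\tau'|\,dx\le C\delta^2$. Also $Z'+k_0Z=O(\delta^2)$ with
$k_0>0$, so $Z=X_4e^{-k_0x}+O(\delta^2)$.
\end{proof}

\subsection{Integral averages of the entropy solution}

\begin{lemma}\label{lemB}
For all $x\ge0$, $|X(\bar U(x))-X^*(x)|\le C\delta^2$.
\end{lemma}

\begin{proof}
The mean in $y$ is the mean in $m$ with the weight $\tau/\av\tau=1+O(\delta)$.
So the two means of $V$ differ by $O(\delta^2)$. Expand $X$ to first order at
$U_2^{(0)}$, where $\partial_wX=0$. This gives
\begin{equation}\label{means}
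X(\bar U)=\av{X(U)}+O(\delta^2)\qquad\text{for all }x\ge0 .
\end{equation}
Now integrate \eqref{lag} over the layer. Let $[f]=f(x,0-)-f(x,-m_*+)$. For
almost every $x$,
\begin{gather*}
m_*\av\tau'=[w],\qquad m_*\av v'=-[p],\qquad m_*\av J'=[(p-p^{(0)})w],\\
\av{B+q_0Z}'=0,\qquad \av Z'+k_0\av Z=-\av{(k-k_0)Z}=O(\delta^2).
\end{gather*}
Since $w$ and $p-p^{(0)}$ are $O(\delta)$, the first line gives
$|\av J'|\le C\delta(|\av\tau'|+|\av v'|)$. Hence
$\av J=\av J(0)+O(\delta^2)$ by \eqref{var}. By the second line,
$\av{B+q_0Z}$ is constant and $\av Z=\av Z(0)e^{-k_0x}+O(\delta^2)$. Finally,
$\av\tau=\av\tau(0)A/A(0)$. Applying \eqref{means} at $0$ and at $x$ proves the
lemma.
\end{proof}

\subsection{Proof of Theorem~\ref{thm2}}
Since $X$ is a coordinate system, Lemmas~\ref{lemA} and~\ref{lemB} give
$|\bar U-U_A|\le C\delta^2$. To pass from $\delta$ to $\delta_*$, replace
$u_1^{(0)}$ and $\rho_1^{(0)}$ in the background by $u_1(-\infty)$ and
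$\rho_1(-\infty)$. This does not alter the scheme or its limit. For small
$\delta_0$, all our estimates hold for the new background with the same
constants. Since $Z_1(-\infty)=0$, the new value of $\delta$ is at most
$C\delta_*$. The theorem follows. \qed

\begin{remark}\label{counter}
Neither of the last two terms of $\delta_*$ can be dropped. Take $g=0$ and
$U_2\equiv U_2^{(0)}$. Let $U_1$ be the constant state obtained from $U_1^{(0)}$
by increasing either $p$ or $v$ slightly. Then all the other terms of $\delta_*$
vanish. By \eqref{lin} we have $\sigma^+>0$ at the interface, so a weak shock
enters the layer. Until it reaches the wall, the scheme only displaces it. For
small $x>0$, the layer therefore consists of two constant states, which occupy
fractions $t$ and $1-t$ of its width, with $0<t<1$. Both $\rho$ and $u$ jump
across the shock, so
\[
\overline{\rho u}-\bar\rho\,\bar u=t(1-t)[\rho][u]\ne0 .
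\]
But $A\,\overline{\rho u}=m_*=A\rho_Au_A$. Hence $\bar U(x)\ne U_A(x)$.
\end{remark}

\end{document}
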